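\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{T.V.}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\Up}{\underline{U}^+}
\newcommand{\Um}{\underline{U}^-}
\newcommand{\pb}{\underline{p}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}
\title[Transonic Characteristic Discontinuities: A Short Proof]
{A Short Proof of the Stability of Transonic Characteristic
Discontinuities in Two-Dimensional Steady Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

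\begin{abstract}
A steady supersonic stream that leaves a convex corner is separated from
the surrounding still gas by a characteristic discontinuity. Chen, Kukreja,
and Yuan proved by front tracking that this pattern persists under small $BV$
perturbations of the incoming stream. We give a short, self-contained proof of
their theorem. Acoustic waves are measured by their pressure jumps, which makes
the reflection law at the free boundary an exact linear identity. Exact Riemann
solutions are then sampled on a mesh attached to the boundary, and each
sampling point is chosen greedily in a Hilbert space, which reduces consistency
to a one-line recursion.
\end{abstract}

\maketitle

\section{Introduction and Main Theorem}

This paper concerns the interface between a steady supersonic stream and a gas
at rest, and its persistence when the stream is given a perturbation of small
total variation. The state $U=(u,v,p,\rho)$, made up of velocity, pressure, and
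density, obeys the full Euler system
\begin{equation}\label{euler}
\p_xW(U)+\p_yH(U)=0,
\end{equation}
where
\[
W=(\rho u,\ \rho u^2+p,\ \rho uv,\ \rho uB),\qquad
H=(\rho v,\ \rho uv,\ \rho v^2+p,\ \rho vB).
\]
The gas is polytropic. Its Bernoulli function $B$, sonic speed $c$, and entropy
$S$ are given by
\[
B=\frac{u^2+v^2}{2}+\frac{c^2}{\gamma-1},\qquad c^2=\frac{\gamma p}{\rho},
\qquad p=\kappa\rho^\gamma e^{S/c_\nu},
\]
with fixed constants $\gamma>1$ and $\kappa,c_\nu>0$. In the unperturbed flow,
the positive $x$-axis separates a uniform stream
$\Up=(\underline u,0,\pb,\underline\rho^+)$ with $\underline u>c(\Up)$ from the
still gas $\Um=(0,0,\pb,\underline\rho^-)$ below it.

The stability of this pattern in $BV$ is due to Chen-Kukreja-Yuan \cite{CKY},
who used front tracking. In \cite{CKY2} they carried that construction over to
Lagrangian coordinates and added uniqueness and $L^1$--stability. Flows that also
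contain a strong shock or a strong rarefaction wave were treated by
Kukreja-Yuan-Zhao \cite{KYZ} and Ding-Yuan \cite{DY}. Chen-Pu-Zhang studied the
related problem of finding a body from the pressure on its surface, by front
tracking for wedges \cite{CPZ2} and by a modified Glimm scheme for cones
\cite{CPZ1}. For Glimm's method \cite{Glimm} in domains with boundary, see also
Liu \cite{Liu1}, Sabl\'e-Tougeron \cite{ST}, and Chen-Zhang-Zhu \cite{CZZ}.

We use the formulation of \cite{CKY}. The interface is an unknown graph
$\Gamma=\{y=g(x),\,x\ge0\}$ with $g(0)=0$. The stream fills
$\Omega=\{x>0,\,y>g(x)\}$ and enters through $\Sigma=\{x=0,\,y>0\}$, and the outer
normal on $\Gamma$ is $(n_1,n_2)=(g',-1)/\sqrt{1+(g')^2}$. The problem is to solve
\eqref{euler} in $\Omega$ with
\begin{equation}\label{prob}
U=U_0\ \text{ on }\Sigma,\qquad p=\pb\ \text{ and }\ v=g'u\ \text{ on }\Gamma.
\end{equation}

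\begin{definition}\label{def}
A \emph{weak entropy solution} of problem \eqref{prob} consists of a Lipschitz
function $g$ and a function $U\in L^\infty(\Omega;\R^4)$ such that
\[
\int_\Omega\big(W(U)\p_x\phi+H(U)\p_y\phi\big)\,\dd x\dd y
+\int_\Sigma W(U_0)\phi\,\dd y=\pb\int_\Gamma(0,n_1,n_2,0)\,\phi\,\dd s
\]
for all $\phi\in C_0^\infty(\R^2)$ and, whenever $\phi\ge0$,
\[
\int_\Omega\big(\rho uS\,\p_x\phi+\rho vS\,\p_y\phi\big)\,\dd x\dd y
+\int_\Sigma(\rho uS)(U_0)\,\phi\,\dd y\le0.
\]
\end{definition}

For functions on a half-line we write $\norm f_{\BV}=\norm f_{L^\infty}+\TV(f)$,
which is the quantity estimated in \cite{CKY}.

\begin{theorem}\label{thm}
There are $\varepsilon_0,C>0$, depending only on $\Up$, with the following
property. If $\norm{U_0-\Up}_{\BV}\le\varepsilon\le\varepsilon_0$, then problem
\eqref{prob} has a weak entropy solution $(g,U)$ such that
\begin{itemize}
\item[(i)] $g(0)=0$ and $\norm{g'}_{L^\infty(0,\infty)}\le C\varepsilon$;
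\item[(ii)] the function $V(x,z)=U(x,g(x)+z)$, $z>0$, satisfies $V(0,\cdot)=U_0$
and, for all $x,x'\ge0$,
\[
\norm{V(x,\cdot)-\Up}_{\BV}\le C\varepsilon,\qquad
\norm{V(x,\cdot)-V(x',\cdot)}_{L^1(0,\infty)}\le C\varepsilon|x-x'|.
\]
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{CKY}. The continuity in $x$ is stated there as
$U-\underline U_0\in C([0,\infty);L^1(g(x),\infty))$, that is,
$V-\underline U_0\in C([0,\infty);L^1(0,\infty))$, where
$\underline U_0=U_0(\infty)$. At $x=0$ this presupposes
$U_0-\underline U_0\in L^1$, which the $BV$ bound does not imply: add
$\varepsilon/(2+2y)$ to the density of $\Up$. Whenever
$U_0-\underline U_0\in L^1$, that statement follows at once from the Lipschitz
estimate in (ii), and the estimate itself holds for all data.
\end{remark}

The proof in \cite{CKY} splits rarefaction waves into fronts, sorts the fronts
into generations, and discards those of high generation. It must then show that
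collisions do not accumulate and bound the errors made by splitting and
discarding. We use exact Riemann solutions and Glimm's idea of sampling them, so
none of these steps occurs. Three observations also remove most of the usual
apparatus of Glimm's method.

First, a wave reflected at $\Gamma$ has to cancel the pressure jump of the
incident wave. If strengths are pressure jumps, there is therefore no reflection
coefficient to compute and no remainder to estimate (Lemma \ref{lem:refl}).
Pressure is a customary wave parameter in gas dynamics \cite{CF}; for the present
problem, strengths are compared with pressure jumps in \cite[\S3.3]{CKY2} and
\cite{DY}.

Second, one step of the scheme only inserts states into a finite list and deletes
others. The $BV$ bound thus reduces to one lemma on lists, with no mesh curves or
diamonds (Lemma \ref{lem:G}). The functional is Glimm's, with the usual extra
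weight on waves that approach the boundary, as in \cite{CKY}. Its monotonicity
under deletion of a state is known for the Cauchy problem; see Colombo-Guerra
\cite[\S3]{CG}.

Third, each sampling point can be chosen so that the new error has almost no
positive component along the sum of the earlier errors (Lemma \ref{lem:greedy}).
This replaces both the probabilistic argument of \cite{Glimm} and the wave tracing
of Liu \cite{Liu2}. The device comes from greedy approximation in Hilbert space,
as in Jones \cite{Jones}. A different adaptive choice, based on a numerical error
estimator, was proposed by Kim-Laforest-Yoon \cite{KLY}.

Apart from standard real analysis, we quote only the two classical facts (A) and
(B) of \S\ref{sec:curves}, which describe a single wave. Section 2 treats the
Riemann problems and their interactions. Section 3 constructs the approximate
solutions and bounds them, and Section 4 passes to the limit. Throughout, $C$
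denotes constants that depend only on $\Up$.

\section{Riemann Problems and Interaction Estimates}

In this section all states other than $\Um$ are close to $\Up$, and all wave
strengths are small.

\subsection{Euler Equations}
We subtract $\pb$ from the momentum fluxes and append the entropy fluxes:
\begin{align*}
\bW&=(\rho u,\ \rho u^2+p-\pb,\ \rho uv,\ \rho uB,\ \rho uS),\\
\bH&=(\rho v,\ \rho uv,\ \rho v^2+p-\pb,\ \rho vB,\ \rho vS).
\end{align*}
Call $\varphi\in C_0^\infty(\R^2;\R^5)$ a \emph{test function} if
$\varphi_5\ge0$. By the divergence theorem,
$\int_\Omega\p_x\phi+\int_\Sigma\phi=\int_\Gamma\phi n_1$ and
$\int_\Omega\p_y\phi=\int_\Gamma\phi n_2$. Since
$\varphi_1,\dots,\varphi_4$ may have either sign, Definition \ref{def} is
equivalent to the requirement that, for all test functions,
\begin{equation}\label{weak}
\int_\Omega\big(\bW(U)\cdot\p_x\varphi+\bH(U)\cdot\p_y\varphi\big)\,\dd x\dd y
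+\int_\Sigma\bW(U_0)\cdot\varphi\,\dd y\le0.
\end{equation}
The flux through a streamline is
\begin{equation}\label{flux}
\bH-\frac vu\bW=(p-\pb)\Big(0,-\frac vu,1,0,0\Big),
\end{equation}
and it vanishes when $p=\pb$.

\subsection{Wave Curves}\label{sec:curves}
The characteristic slopes of \eqref{euler} are
\[
\lambda_j=\tan\Big(\arctan\frac vu+(-1)^j\arcsin\frac cq\Big)\quad(j=1,4),
\qquad\lambda_2=\lambda_3=\frac vu,
\]
where $q=\sqrt{u^2+v^2}$. As eigenvectors we take $\bfr_2=(u,v,0,0)$,
$\bfr_3=(0,0,0,\rho)$, and
\[
\bfr_j=(-1)^j\Big(\frac{-\lambda_j}{\rho(\lambda_ju-v)},\
\frac1{\rho(\lambda_ju-v)},\ 1,\ \frac1{c^2}\Big)\qquad(j=1,4).
\]
At $\Up$ we have $\bfr_1=(a,b,-1,-c^{-2})$ and $\bfr_4=(-a,b,1,c^{-2})$ with
$a,b>0$. Hence the four eigenvectors are independent. Moreover, for $j=1,4$, both
$v/u$ and $(-1)^jc/q$ increase along $\bfr_j$, so that
$\bfr_j\cdot\nabla\lambda_j>0$. We use the following classical facts.

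\begin{itemize}
\item[(A)] (Lax \cite{Lax}; see also \cite[Chapter 5]{Bressan} and, for this
system, \cite{CZZ}.) Let $\lambda_j$ be a simple eigenvalue with
$\bfr_j\cdot\nabla\lambda_j>0$. There is a $C^2$ map $(s,U)\mapsto\Phi_j(s;U)$
such that $\Phi_j(0;U)=U$ and $\p_s\Phi_j(0;U)$ is a positive multiple of
$\bfr_j(U)$. For $s>0$, the lower state $U$ is joined to the upper state
$\Phi_j(s;U)$ by a centered rarefaction wave, whose states run along the integral
curve of $\bfr_j$. For $s<0$, they are joined by a shock that satisfies the
Rankine-Hugoniot conditions. The slopes of these waves are $\lambda_j(U)+O(|s|)$.
\item[(B)] (\cite[Chapters III--IV]{CF}.) In a polytropic gas, $S$ is constant in
a rarefaction wave, and $S$ rises across a shock in the direction in which $p$
rises.
\end{itemize}

For $j=1,4$, the pressure component of $\bfr_j$ is $(-1)^j$. After a $C^2$ change
of the parameter $s$ that preserves its sign, we may therefore assume that
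\begin{equation}\label{param}
p(\Phi_1(s;U))=p(U)-s,\qquad p(\Phi_4(s;U))=p(U)+s.
\end{equation}
The gas crosses $1$-waves upward and $4$-waves downward. By \eqref{param} its
pressure rises in every shock, so all these waves satisfy the entropy inequality
by (B). For the other two families we set
\[
\Phi_2(s;U)=(e^su,e^sv,p,\rho),\qquad\Phi_3(s;U)=(u,v,p,e^s\rho).
\]
These maps preserve $p$ and $v/u$. By \eqref{flux}, the corresponding jumps along
a line of slope $v/u$ satisfy the Rankine-Hugoniot conditions and produce no
entropy. For each of the four families, $\Phi_j(s;\cdot)$ with $s\ge0$ is now the
flow of $\bfr_j$, so
\begin{equation}\label{flow}
\Phi_j(t;\Phi_j(s;U))=\Phi_j(s+t;U)\qquad\text{for }s,t\ge0.
\end{equation}

\subsection{Standard and Free Boundary Riemann Problems}
For $\alpha\in\R^4$, put $|\alpha|=\sum_i|\alpha_i|$ and
\[
\Phi(\alpha;U)=\Phi_4(\alpha_4;\Phi_3(\alpha_3;\Phi_2(\alpha_2;
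\Phi_1(\alpha_1;U)))).
\]
Since the $\bfr_j$ are independent, the equation $U'=\Phi(\alpha;U)$ has a unique
small solution $\alpha=\alpha(U,U')$. It is $C^2$ in $(U,U')$, and
$|\alpha|\le C|U'-U|$. The waves of strengths $\alpha_1,\dots,\alpha_4$ form a
self-similar entropy solution with lower state $U$ and upper state $U'$, which we
call the \emph{fan from $U$ to $U'$}.

The lower state may also be the still gas. Given $U'$, define
\begin{equation}\label{bfan}
\alpha(\Um,U')=(0,0,0,s),\qquad s=p(U')-\pb.
\end{equation}
The map $\Phi_4(s;\cdot)$ is $C^1$-close to the identity, so $U'=\Phi_4(s;U^*)$
for a unique $U^*$ near $\Up$, and $p(U^*)=\pb$ by \eqref{param}. The \emph{fan
from $\Um$ to $U'$} consists of a straight free boundary of slope $v^*/u^*$,
followed by the constant state $U^*$ and the $4$-wave from $U^*$ to $U'$. The wave
lies above the boundary because $\lambda_4(\Up)>0$. Only the states above the
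boundary are counted as states of this fan.

A fan of either kind has total variation at most $C|\alpha|$, and
\begin{equation}\label{pjump}
p(U')-p(U)=\alpha_4-\alpha_1.
\end{equation}

\subsection{Interaction of Weak Waves}
Write $t^\pm=\max\{\pm t,0\}$. For a fan $\alpha$ lying below a fan $\beta$,
Glimm's interaction potential is
\[
D(\alpha,\beta)=\sum_{i>j}|\alpha_i||\beta_j|
+\sum_i\big(|\alpha_i||\beta_i|-\alpha_i^+\beta_i^+\big).
\]
It is a sum of distinct products $\alpha_i^\pm\beta_j^\pm$. Hence
$0\le D(\alpha,\beta)\le|\alpha||\beta|$, and $D$ does not increase when a
component is replaced by zero. For the same reason, $D$ is subadditive in each
argument, and additive when the two summands have no components of opposite
sign.

\begin{lemma}\label{lem:int}
There are a ball $\mathcal O$ centered at $\Up$ and a constant $M>0$ such that,
for $U,U',U''\in\mathcal O$, $\alpha=\alpha(U,U')$, and $\beta=\alpha(U',U'')$,
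\[
|\alpha(U,U'')-\alpha-\beta|\le MD(\alpha,\beta).
\]
\end{lemma}

\begin{proof}
This is Glimm's estimate \cite{Glimm}. For $\xi=(\alpha,\beta)$ in a small cube
centered at $0\in\R^8$, let
$f(\xi)=\alpha\big(U,\Phi(\beta;\Phi(\alpha;U))\big)-\alpha-\beta$. The second
derivatives of $f$ are bounded by a constant $A$, uniformly for $U$ near $\Up$.

Suppose that $D(\xi)=0$. Then no family present in $\alpha$ is higher than a
family present in $\beta$, and a family present in both has two positive
strengths. By \eqref{flow}, $\Phi(\beta;\Phi(\alpha;U))=\Phi(\alpha+\beta;U)$, so
$f(\xi)=0$.

We now show by induction that $|f(\xi)|\le M_nD(\xi)$ if $\xi$ has at most $n$
nonzero components, where $M_0=0$ and $M_n=3M_{n-1}+A$. If $D(\xi)>0$, there are
$i,j$ with $0<|\alpha_i\beta_j|\le D(\xi)$. Let $\xi'$, $\xi''$, and $\xi'''$ be
obtained from $\xi$ by setting $\alpha_i$, $\beta_j$, and both to zero,
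respectively. Integrating $\p_{\alpha_i}\p_{\beta_j}f$ over a rectangle gives
\[
|f(\xi)-f(\xi')-f(\xi'')+f(\xi''')|\le A|\alpha_i\beta_j|\le AD(\xi).
\]
Each of $|f(\xi')|$, $|f(\xi'')|$, $|f(\xi''')|$ is at most $M_{n-1}D(\xi)$, which
completes the induction. Take $M=M_8$.
\end{proof}

We fix $\mathcal O$ so small that the fans of both kinds are defined for states in
$\mathcal O$. We also fix $\Lambda$ such that the slopes of all their waves and
free boundaries lie in $(-\Lambda,\Lambda)$.

\subsection{Interaction with the Free Boundary}
At the boundary, an identity takes the place of the estimate.

\begin{lemma}\label{lem:refl}
For $U',U''\in\mathcal O$, $\alpha=\alpha(\Um,U')$, and $\beta=\alpha(U',U'')$,
\[
\alpha(\Um,U'')=\alpha+(0,0,0,\beta_4-\beta_1).
\]
\end{lemma}

\begin{proof}
By \eqref{pjump}, $p(U'')-\pb=(p(U')-\pb)+\beta_4-\beta_1$. Now use \eqref{bfan}.
\end{proof}

\section{Approximate Solutions and Uniform Estimates}

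\subsection{Glimm Functional}
A \emph{chain} is a finite list $Z=(Z_0,\dots,Z_n)$ of states in $\mathcal O$. Put
$Z_{-1}=\Um$. For $0\le j\le n$, the \emph{$j$-th fan} of $Z$ is the fan from
$Z_{j-1}$ to $Z_j$, and $\alpha^j=\alpha(Z_{j-1},Z_j)$ is its strength. With
$K=3M$, define
\[
G(Z)=L+KQ,\qquad L=\sum_j\big(|\alpha^j|+|\alpha_1^j|\big),\qquad
Q=\sum_{i<j}D(\alpha^i,\alpha^j).
\]
Thus $1$-waves are counted twice in $L$. Repeating the last state does not change
$G$, so we also regard eventually constant sequences as chains.

\begin{lemma}\label{lem:G}
\begin{itemize}
\item[(a)] If $Y\in\mathcal O$ is a state of the $j$-th fan, then inserting $Y$
between $Z_{j-1}$ and $Z_j$ does not change $G$.
\item[(b)] If $KG(Z)\le1$ and $0\le j<n$, then deleting $Z_j$ does not increase
$G$.
\end{itemize}
\end{lemma}

\begin{proof}
1. The state $Y$ cuts the fan either between waves or inside a rarefaction wave.
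By \eqref{flow}, and by \eqref{bfan} if $j=0$, the strengths
$\alpha'=\alpha(Z_{j-1},Y)$ and $\alpha''=\alpha(Y,Z_j)$ are those of the two
pieces. Hence $\alpha'+\alpha''=\alpha^j$, $\alpha_i'\alpha_i''\ge0$ for all $i$,
and $D(\alpha',\alpha'')=0$. So neither $L$ nor $Q$ changes, which proves (a).

\smallskip
2. Deleting $Z_j$ replaces $\alpha=\alpha^j$ and $\beta=\alpha^{j+1}$ by a single
strength $\sigma$. If $j\ge1$, Lemma \ref{lem:int} gives
$\sigma=\alpha+\beta+\omega$ with $|\omega|\le MD(\alpha,\beta)$. Then
$\Delta L\le2|\omega|$ and, by subadditivity,
$\Delta Q\le|\omega|L-D(\alpha,\beta)$. Since $KL\le1$,
\[
\Delta G\le3|\omega|-KD(\alpha,\beta)\le0.
\]

3. If $j=0$, Lemma \ref{lem:refl} gives
$\sigma=\alpha+(0,0,0,\beta_4)+(0,0,0,-\beta_1)$. The strength $|\beta_1|$ was
counted twice in $L$ and is now counted at most once, so $\Delta L\le-|\beta_1|$.
By subadditivity, $\Delta Q\le|\beta_1|L$. Hence
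$\Delta G\le(KL-1)|\beta_1|\le0$.
\end{proof}

\subsection{Construction of Approximate Solutions}
Let $h>0$, $x_k=kh$, $\ell=4\Lambda h$, and $I_j=[j\ell,(j+1)\ell)$. Let
$\theta_1,\theta_2,\ldots\in(0,1)$ be arbitrary for now. We construct a polygonal
boundary $g^h$ with $g^h(0)=0$ and a flow $U^h$ above it, and write
\[
V^h(x,z)=U^h(x,g^h(x)+z),\qquad z\ge0.
\]
Functions of $z$, including $U_0$, are taken right-continuous. Start from
\[
Z_j^0=U_0\big(\min\{(j+1)\ell,\,1/h\}\big),\qquad j\ge0.
\]
Suppose that $g^h(x_k)$ and the chain $Z^k$ are known. Set $V^h(x_k,z)=Z_j^k$ for
$z\in I_j$, and center the $j$-th fan of $Z^k$ at the point
$(x_k,g^h(x_k)+j\ell)$. On $[x_k,x_{k+1}]$, let $g^h$ be the free boundary of the
$0$-th fan. The waves of the $j$-th fan stay in $|z-j\ell|<2\Lambda h=\ell/2$.
The fans therefore fit together into an exact entropy solution $U^h$ for
$x_k\le x<x_{k+1}$, with $p=\pb$ and $v=(g^h)'u$ on the boundary. The next chain
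is
\[
Z_j^{k+1}=V^h\big(x_{k+1}-,\,(j+\theta_{k+1})\ell\big),\qquad j\ge0.
\]

\subsection{Uniform Estimates}

\begin{lemma}\label{lem:bounds}
If $\varepsilon_0$ is small, then for all $h$ and $(\theta_k)$ the construction
continues for all $x\ge0$, and
\begin{gather}
\norm{(g^h)'}_{L^\infty}\le C\varepsilon,\qquad
\norm{V^h(x,\cdot)-\Up}_{\BV}\le C\varepsilon,\label{bv}\\
\norm{V^h(x,\cdot)-V^h(x',\cdot)}_{L^1(0,\infty)}\le
C\varepsilon(|x-x'|+h).\label{lip}
\end{gather}
\end{lemma}

\begin{proof}
1. The hypothesis on $U_0$ gives $G(Z^0)\le C_0\varepsilon$, with $C_0$ depending
only on $\Up$. Suppose that $Z^k$ is a chain that ends in $U_0(1/h)$ and satisfies
$G(Z^k)\le C_0\varepsilon$. Its fans have total variation at most
$CC_0\varepsilon$ in all, so their states lie within $(CC_0+1)\varepsilon$ of
$\Up$. This gives \eqref{bv} on $[x_k,x_{k+1})$, because $(g^h)'=v^*/u^*$. We take
$\varepsilon_0$ so small that these states lie in $\mathcal O$ and
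$KC_0\varepsilon_0\le1$.

The sample $Z_j^{k+1}$ is a state of the $j$-th fan if $\theta_{k+1}\le\frac12$,
and of the $(j+1)$-st fan otherwise. For large $j$ it equals $U_0(1/h)$. So
$Z^{k+1}$ is obtained from $Z^k$ by inserting at most one state in each fan and
then deleting the old states, except the last, one at a time. Lemma \ref{lem:G}
yields $G(Z^{k+1})\le G(Z^k)$, which closes the induction.

\smallskip
2. For $x\in[x_k,x_{k+1}]$ and $z\in I_j$, the value $V^h(x,z)$ is a state of the
$j$-th or the $(j+1)$-st fan of $Z^k$. Both fans contain $Z_j^k$, so
$|V^h(x,z)-Z_j^k|\le C(|\alpha^j|+|\alpha^{j+1}|)$. Integrating in $z$, we get
$\norm{V^h(x,\cdot)-V^h(x_k,\cdot)}_{L^1}\le C\varepsilon h$, and \eqref{lip}
follows by the triangle inequality.
\end{proof}

\section{Convergence to a Weak Entropy Solution}

\subsection{Choice of the Sampling Points}
Let $\varphi$ be a test function. We integrate by parts in each strip
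$\{x_k<x<x_{k+1},\ y>g^h(x)\}$, where $U^h$ is an exact entropy solution. By
\eqref{flux}, the free boundary contributes nothing. Summing over the strips
gives
\begin{multline}\label{approx}
\int_0^\infty\!\!\int_0^\infty
\big(\bW(V^h)\cdot\p_x\varphi+\bH(V^h)\cdot\p_y\varphi\big)\,\dd z\dd x\\
+\int_0^\infty\bW(V^h(0,z))\cdot\varphi(0,z)\,\dd z\le\sum_{k\ge1}\mu_k(\varphi).
\end{multline}
Here $\p_x\varphi$ and $\p_y\varphi$ are evaluated at $(x,g^h(x)+z)$. The sampling
error is $\mu_k=\mu_k^{\theta_k}$, where
\begin{gather*}
\mu_k^\theta(\varphi)=\sum_{j\ge0}\int_{I_j}
\big(w(z)-w((j+\theta)\ell)\big)\cdot\psi(z)\,\dd z,\\
w(z)=\bW(V^h(x_k-,z)),\qquad\psi(z)=\varphi(x_k,g^h(x_k)+z).
\end{gather*}
Both $w$ and $g^h(x_k)$ are determined by $\theta_1,\dots,\theta_{k-1}$. The sum
over $j$ is finite, since $w$ is constant for large $z$.

Let $X$ be the Sobolev space $H^3(\R^2;\R^5)$, with norm $\norm\cdot$ and inner
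product $\langle\cdot,\cdot\rangle$. This norm controls the supremum of a function
and of its gradient. So $\mu_k^\theta$ is a bounded linear functional on $X$, and
we identify it with an element of $X$.

\begin{lemma}\label{lem:greedy}
If $\varepsilon_0$ is small, then for each $h$ the numbers $\theta_k$ can be chosen
so that $R_k=\mu_1+\dots+\mu_k$ satisfies
\[
\norm{R_k}^2\le e^{2hx_k}-1\qquad\text{for all }k.
\]
\end{lemma}

\begin{proof}
1. For $\varphi\in X$ we have
$|\mu_k^\theta(\varphi)|\le\ell\,\TV(w)\norm\psi_{L^\infty}$. Averaging in $\theta$
and symmetrizing,
\begin{align*}
\int_0^1\mu_k^\theta(\varphi)\,\dd\theta
&=\frac1{2\ell}\sum_j\int_{I_j}\!\int_{I_j}
\big(w(z)-w(z')\big)\cdot\big(\psi(z)-\psi(z')\big)\,\dd z\dd z'\\
&\le\ell^2\,\TV(w)\norm{\psi'}_{L^\infty}.
\end{align*}
Since $\TV(w)\le C\varepsilon$ and $\ell=4\Lambda h$, for small $\varepsilon_0$ we
obtain
\[
\norm{\mu_k^\theta}\le h,\qquad
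\int_0^1\langle\mu_k^\theta,\varphi\rangle\,\dd\theta\le h^2\norm\varphi.
\]

2. Put $R_0=0$, and suppose that $\theta_1,\dots,\theta_{k-1}$ have been chosen.
Take $\varphi=R_{k-1}$ in the last inequality. A function cannot exceed its mean
everywhere, so some $\theta_k\in(0,1)$ satisfies
$\langle\mu_k,R_{k-1}\rangle\le h^2\norm{R_{k-1}}$. With this choice,
\[
1+\norm{R_k}^2\le1+\norm{R_{k-1}}^2+2h^2\norm{R_{k-1}}+h^2
\le(1+2h^2)\big(1+\norm{R_{k-1}}^2\big).
\]
Hence $1+\norm{R_k}^2\le(1+2h^2)^k\le e^{2hx_k}$.
\end{proof}

\subsection{Compactness and Proof of Theorem \ref{thm}}
Choose the sampling points by Lemma \ref{lem:greedy}. By \eqref{bv}, the theorems
of Arzel\`a-Ascoli and Helly, and a diagonal argument, there is a sequence $h\to0$
along which $g^h\to g$ locally uniformly and $V^h(x,\cdot)$ converges in
$L^1_{\rm loc}([0,\infty))$ for every rational $x\ge0$. By \eqref{lip},
$V^h(x,\cdot)$ then converges for every $x\ge0$, to a limit $V(x,\cdot)$. We have
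$V(0,\cdot)=U_0$, since $V^h(0,z)\to U_0(z)$ at each point of continuity of $U_0$.
Set
\[
U(x,y)=V(x,y-g(x)).
\]
The bounds in (i) and (ii) follow from \eqref{bv} and \eqref{lip} by lower
semicontinuity.

Let $\varphi$ be a test function that vanishes for $x\ge T>0$, and let
$m=\lceil T/h\rceil$. The right-hand side of \eqref{approx} equals
$\langle R_m,\varphi\rangle$, and
\[
|\langle R_m,\varphi\rangle|\le\big(e^{2h(T+h)}-1\big)^{1/2}\norm\varphi
\longrightarrow0.
\]
The left-hand side contains no derivative of $g^h$. By dominated convergence and
the substitution $y=g(x)+z$, it tends to the left-hand side of \eqref{weak}. Thus
\eqref{weak} holds, and $(g,U)$ is a weak entropy solution of problem
\eqref{prob}. \qed

\end{document}
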